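# Homoclinic loops, inclination flips and all binary codes in a high-gain laser model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a computer-free analysis of homoclinic bifurcations in the six-dimensional model of an optically pumped laser, valid for every sufficiently large gain. At infinite gain the model has an integrable invariant manifold that carries an explicit family of pulses. From these pulses we derive formulas for the primary homoclinic surface and for its curve of inclination flips. We prove that the flips exist, and that near them every binary word beginning with 1 is the code of a homoclinic orbit. The same completeness holds near a Shilnikov saddle-focus for every cavity loss $\sigma>1/2$. Horseshoes occur for every $\sigma>1/3$.

## 1. Introduction

Homoclinic orbits organize chaos in Lorenz-like systems, but in a given model they can seldom be located without a computer. The optically pumped laser (OPL) model is a case in point. Forysiak, Moloney and Harrison [1] unfolded its local bifurcations and traced its principal global ones. Pusuluri, Meijer and Shilnikov [2], extending [3], combined symbolic sweeps with continuation at gain $g=50$. They found a primary homoclinic surface $H_0$ in the $(a,b,\sigma)$-space, inclination flips on it, and many secondary homoclinic curves issuing from the flips. These findings are numerical, and each sweep resolves finitely many symbols.

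Proofs are available for related three-dimensional systems, such as the Lorenz equations [4, 5], the Shimizu–Morioka system [6] and the normal form in [7]. There are also unfolding theories for inclination flips [8] and symmetric saddle-foci [9, 10]. They assume a loop with suitable nondegeneracy properties. We know of no earlier proof that the OPL model has such a loop.

Our small parameter is $g^{-1/2}$. This follows the treatment of the Lorenz equations at large Rayleigh number [11, 12] and the use of Melnikov's method for two-level media [13]. The rotation picture of a lossless multilevel atom is classical [14], and our shooting argument is in the spirit of [4, 5]. The additional difficulty here is a four-dimensional slow manifold that contains a rapidly rotating mode.

For all sufficiently large $g$ we obtain the following.

**(1)** The primary homoclinic surface exists and has an explicit equation, with error $O(g^{-1/2})$ (Theorem 1).

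**(2)** For $b<1$ it consists of homoclinic butterflies, which are orientable on one side of an explicit curve of inclination flips and twisted on the other. For an interval of $\sigma$, the curve $H_0$ in the $(a,b)$-plane has two flips with a twisted segment between them (Theorem 2). This is the configuration $IF_1$, $IF_2$ observed in [2].

**(3)** Every finite or infinite binary sequence beginning with 1 is generated by the right separatrix at suitable parameters. This happens near the flips (Theorem 3), and in every plane $\sigma=\mathrm{const}>1/2$ (Theorem 4). In the second case the non-lasing state is itself a Shilnikov saddle-focus, a regime not reported in [2].

The lower bounds on $g$ are not computed, so we make no claim about the particular value $g=50$.

Section 2 introduces the model and its infinite-gain limit. Section 3 develops the analytical tools, and Section 4 states and proves the results.

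## 2. The optically pumped laser model

The equations are

$$
\begin{aligned}
\dot\beta&=-\sigma\beta+gp_{23}, &\dot p_{31}&=-p_{31}+\beta p_{21}+ap_{23},\\
\dot p_{21}&=-p_{21}-\beta p_{31}+aD_{21}, &\dot D_{21}&=-b(D_{21}+1)-4ap_{21}-2\beta p_{23},\\
\dot p_{23}&=-p_{23}+\beta D_{23}-ap_{31}, &\dot D_{23}&=-bD_{23}-2ap_{21}-4\beta p_{23}.
\end{aligned}\tag{1}
$$

The positive parameters are the pump amplitude $a$, the ratio of decay rates $b$, the cavity loss $\sigma$ and the gain $g$. Changing the signs of $(\beta,p_{23},p_{31})$ is a symmetry. The flow on its fixed subspace $\Pi$ is affine.

### 2.1. Simple dynamics

The non-lasing equilibrium $O\in\Pi$ has $D_{21}=-b/(b+4a^2)$, $p_{21}=aD_{21}$ and $D_{23}=2a^2/(b+4a^2)$. Its eigenvalues along $\Pi$ are $-b$ and the roots of $(\lambda+1)(\lambda+b)+4a^2=0$. The other three solve

$$
(\lambda+\sigma)\big((\lambda+1)^2+a^2\big)=\frac{ga^2(2\lambda+2+b)}{b+4a^2}.\tag{2}
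$$

We have taken $D^0_{21}=-1$. The value $+1$ printed in [2] is a misprint: it reverses the right side of (2) and leaves no positive root. The first row of Table 2 in [2] does satisfy (2), with both sides close to $78.2$.

Put
$$\varepsilon=\sqrt{2/g},\qquad \tau=t/\varepsilon,\qquad x=\varepsilon\beta,\qquad \alpha=\varepsilon a\in(0,1).$$
In the time $\tau$, the eigenvalues along $\Pi$ are $-\varepsilon b$ and a pair $\lambda_c,\bar\lambda_c$, with $\operatorname{Re}\lambda_c=-\varepsilon(1+b)/2$ and $\operatorname{Im}\lambda_c=2\alpha+O(\varepsilon^2)$. The others are $\pm\omega+O(\varepsilon)$ and $-\varepsilon\gamma+O(\varepsilon^2)$, where

$$
\omega=\sqrt{1-\alpha^2},\qquad \gamma=\frac{1+b/2-\sigma\alpha^2}{1-\alpha^2}.
$$

If $\gamma>0$, then $O$ has a one-dimensional unstable manifold. We write $\Gamma_1$ for the separatrix that leaves $O$ with $\beta>0$.

### 2.2. The homoclinic skeleton at infinite gain

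Define a symmetric matrix $Q$ of trace 1 by
$$Q_{12}=-2p_{21},\quad Q_{23}=-2p_{23},\quad Q_{13}=-2p_{31},\quad Q_{11}-Q_{22}=2D_{21},\quad Q_{33}-Q_{22}=2D_{23}.$$
System (1) becomes

$$
x'=-Q_{23}-\varepsilon\sigma x,\qquad Q'=[\Omega,Q]-\varepsilon\mathcal L(Q),\qquad
\Omega=\begin{pmatrix}0&\alpha&0\\-\alpha&0&-x\\0&x&0\end{pmatrix},\tag{3}
$$

where $\mathcal L(Q)=Q+(b-1)\operatorname{diag}Q-b\operatorname{diag}(-1,1,1)$.

In the region we use, the largest eigenvalue $\Lambda$ of $Q$ is simple. Let $v$ be its unit eigenvector, with $v_3\approx-1$ near $O$. Set
$$z=x^2+Q_{33}-1,\qquad E=\Lambda-1-z.$$
Since $\Lambda'=-\varepsilon v^T\mathcal Lv$, we have the exact balance laws

$$z'=-\varepsilon bz-\varepsilon(2\sigma-b)x^2,\tag{4}$$

$$E'=\varepsilon G,\qquad G=(2\sigma-b)x^2-bE+(b-1)\Big(\Lambda-\sum Q_{ii}v_i^2\Big)-2bv_1^2.\tag{5}$$

Both $E$ and $G$ are invariant under the symmetry and vanish on $\Pi$ near $O$. Define $R,r,\theta,c$ by

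$$
R=\tfrac12(3\Lambda-1),\qquad x=\sqrt R\,r\sin\theta,\qquad v_3=-r\cos\theta,\qquad c=v_1-\alpha\theta/\sqrt R .
$$

The function $c$ is odd under the symmetry.

At $\varepsilon=0$ the spectrum of $Q$ is conserved and $v'=\Omega v$. Hence the manifold $Q=\frac13(1-R)I+Rvv^T$ is invariant. On it $x'=-Rv_2v_3$, which gives $r'=0$, $\theta'=\sqrt R\,v_2$ and $c'=0$. Also $E=R(1-r^2)$, and $|v|=1$ yields

$$\theta'^2=R(1-r^2\cos^2\theta)-(\alpha\theta+\sqrt R\,c)^2.\tag{6}$$

Taking $R=r=1$ and $c=0$ gives an orbit homoclinic to $O$, which we call the *pulse*:

$$\theta'^2=F(\theta):=\sin^2\theta-\alpha^2\theta^2,\qquad x=\sin\theta,\qquad v=(\alpha\theta,\theta',-\cos\theta).\tag{7}$$

The angle rises from $0$ to the root $\theta_m\in(0,\pi)$ of $\sin\theta=\alpha\theta$, reached at $\tau=0$, and then returns. For $R$ near 1, with $r=1$ and $c=0$, one gets the same orbit in $\theta$ with $\alpha$ replaced by $\alpha/\sqrt R$ and time rescaled.

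Define two averages over the pulse,

$$
S(\alpha)=\frac{\int(2\sin^2\theta\cos^2\theta+2\alpha^2\theta^2F)\,d\tau}{\int\sin^2\theta\,d\tau},\qquad
U(\alpha)=\frac{\int\alpha^2\theta^2\,d\tau}{\int\sin^2\theta\,d\tau},
$$

where $\int\cdot\,d\tau=2\int_0^{\theta_m}\cdot\,F^{-1/2}d\theta$. The integrand in the numerator of $S$ equals $1-\sum v_i^4$. By (5), the integral of $G$ over the pulse with parameter $R$ is a smooth positive multiple of

$$
M(R)=2\sigma-b-(1-b)\,S(\alpha/\sqrt R)-2bR^{-1}U(\alpha/\sqrt R).\tag{8}
$$

## 3. Analytical methods

### 3.1. Pulse averages

For small $\alpha$, put $L=\ln(1/\alpha)$, $\chi=\pi-\theta$ and $\chi_m=\pi-\theta_m\sim\pi\alpha$. For $\theta\le\pi/2$ we have $F\asymp\theta^2$. For $\theta\ge\pi/2$, factoring $F$ as a difference of squares shows that $F/(\chi^2-\chi_m^2)$ is $1+O(\chi)$ and is bounded away from zero. Hence, on each half of the pulse,

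$$\int f(\theta)\,d\tau=f(\pi)L+O(1)\qquad\text{for Lipschitz }f\text{ with }f(0)=0.\tag{9}$$

The travel time between $\pi/2$ and $\theta$ is $O(l_\theta)$, where $l_\theta=1+|\ln\sin\theta|$.

**Lemma 1.** *The functions $S$ and $U$ are analytic on $(0,1)$, with $0<S<2$ and $0<U<1$. Moreover:*

1. *As $\alpha\to0$, $U\to0$ and $S\to2/3$ from above. As $\alpha\to1$, $S\to2$.*
2. $1-S+2U>1/3$.
3. $U'\ge0$.
4. $S(1/6)>11/15>S(\sqrt{2/5})$.

*Proof.* The substitution $\theta=\theta_m\sqrt{1-t^2}$ makes the integrands analytic in $(t,\alpha)$ for $0\le t\le1$. The bounds on $S$ and $U$ hold pointwise for the ratios of the integrands.

Write $y=\theta^2$, $j=\sin^2\theta/\theta^2$, $k=\sin2\theta/\theta$ and $\langle f\rangle=\int\theta^2f\,d\tau$. The derivative $(f(\theta)\theta')'$ has zero integral. Choosing $f=\sin\theta\cos\theta$, $\theta$ and $\theta^3$ gives

$$(3S-2)\langle j\rangle=\alpha^2\langle k+2+2yj-6\alpha^2y\rangle,\tag{10}$$
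$$\langle k+2j-4\alpha^2\rangle=0,\qquad \langle y(k+6j-8\alpha^2)\rangle=0.\tag{11}$$

*Part 1.* For small $\alpha$, the integrand on the right of (10) is positive and bounded. Also $\langle1\rangle=O(L)$ and $\langle j\rangle\ge2$. This gives the limits at $0$. As $\alpha\to1$ we have $\theta_m\to0$ and $S\ge2\cos^2\theta_m$.

*Part 2.* By (10),
$$3(1-S+2U)\langle j\rangle=\langle j\rangle+\alpha^2\langle4-k-2yj+6\alpha^2y\rangle.$$
The last term is positive because $k\le2$ and $yj\le1$.

*Part 3.* Let $J=\int_0^{\theta_m}\sqrt F\,d\theta$, so that $U/(1-U)=-\alpha J'/J$. With $\theta=e^X$,
$$J=\iint e^{2X+Y}\,\mathbf 1\big[X<\ln\pi,\ \ln(e^{2Y}+\alpha^2)\le\ln j\big]\,dX\,dY.$$
The function $\ln j$ is concave in $X$, since its derivative $2(\theta\cot\theta-1)$ decreases. The integrand is therefore log-concave in $(X,Y,\ln\alpha)$. By Prékopa's theorem [15], marginals of log-concave functions are log-concave. Thus $\ln J$ is concave in $\ln\alpha$, and $U$ is nondecreasing.

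*Part 4.* At $\alpha=1/6$, add $\alpha^2$ times the first identity in (11) to (10). This gives
$$36\big(3S-\tfrac{11}5\big)\langle j\rangle=\langle\Psi_1\rangle,\qquad \Psi_1=2k+\tfrac{17}9-\tfrac y6+\big(2y-\tfrac{26}5\big)j.$$
For $\theta\le\pi/2$, the inequality $k\ge2\cos^2\theta$ gives $\Psi_1>\frac{27}5-(\frac{26}5+2y)j$. Since $1/j\ge1+y/3+y^2/15$,
$$\Psi_1/j>\tfrac15-\tfrac y5+\tfrac{9y^2}{25}>0.$$
For $\theta\ge\pi/2$, we have $\theta\le\theta_m<2.7$ and $1/36\le j\le4/\pi^2$. Hence $(2y-\frac{26}5)(j-\frac1{36})>-0.11$ and
$$\Psi_1>1.63-2/\theta-\theta^2/9.$$
The right side is concave and is positive at $\pi/2$ and at $2.7$. So $S(1/6)>11/15$.

At $\alpha^2=2/5$, subtract $3/5$ and $3/20$ times the two identities (11) from (10). This gives
$$\big(3S-\tfrac{11}5\big)\langle j\rangle=-\langle\Psi_2\rangle,\qquad \Psi_2=\big(\tfrac15+\tfrac{3y}{20}\big)k+\big(\tfrac75+\tfrac y{10}\big)j+\tfrac{12y-44}{25}.$$
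Here $y\le5/2$, so the cubic Taylor lower bounds in $y$ imply $k\ge2-\frac{4y}3+\frac{y^2}5$ and $j\ge1-\frac y3+\frac{y^2}{28}$. Therefore
$$300\Psi_2\ge12+44y-43y^2+10y^3=10y\big(y-\tfrac{43}{20}\big)^2+12-\tfrac{89}{40}y>0.\qquad\square$$

### 3.2. The splitting function

We use the standard coordinates obtained by straightening the center-stable and center-unstable manifolds and their strong fibers [16, 17]. On a neighborhood of $O$ independent of small $\varepsilon$, there are coordinates $(u,s,n)\in\mathbb R\times\mathbb R\times\mathbb R^4$, centered at $O$, in which

$$u'=\lambda_+u,\qquad s'=-\lambda_-s,\qquad n'=f(n)+us\,f_1(u,s,n).\tag{12}$$

The functions $\lambda_\pm(u,s,n)$ are close to $\omega$. The coordinates have any prescribed finite smoothness, jointly in the state, $\varepsilon$ and the other parameters.

We construct them with a symmetric cutoff of the nonlinear terms. Then the symmetry negates $u$ and $s$. The slow manifold $N=\{u=s=0\}$ contains $\Pi$ locally, because the nonlinear terms vanish on $\Pi$. We orient the axes so that the pulse leaves with $u>0$ and returns with $s>0$.

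Let $\varphi^\tau$ be the flow on $N$. Coordinates on $N$ are $z$, $c$ and the complex eigencoordinate $q$ belonging to $\lambda_c$. The invariant line $\ell=\{q=c=0\}$ has direction $\delta Q=\operatorname{diag}(-1,-1,2)$ and eigenvalue $-\varepsilon b$.

By symmetry, $E=h(n)c^2$ and $G=h_1(n)c^2$ on $N$. At $\varepsilon=0$ the odd null direction has $v_1=x/\alpha$ and $v_2=0$, so $h(0)=1/(1-\alpha^2)>0$.

**Lemma 2.** *Let $\gamma>0$ and $m\in N$ with $|m|=O(\varepsilon)$. Then $\varphi^\tau m$ remains $O(\varepsilon)$ and tends to $O$, and $|c(\varphi^\tau m)|\le C\varepsilon e^{-\varepsilon(\gamma-C\varepsilon)\tau}$.*

*Proof.* We have $E'=\varepsilon(h_1/h)E$. Linearization at $O$ shows that $h_1/h=-2\gamma+O(\varepsilon+|n|)$. While the orbit stays in a fixed small neighborhood, it follows that $c^2=O(\varepsilon^2e^{-\varepsilon\gamma\tau})$. The variables $z,q$ obey stable linear equations forced by $O(c^2)$. They therefore remain $O(\varepsilon)$ and tend to zero. Substituting $|n|=O(\varepsilon)$ gives the stated rate. $\square$

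Fix a small $\delta>0$. Follow the orbit of $(\delta,0,n)$ along the pulse to the section $s=\delta$, and write its arrival point as $(\Phi(n),\delta,\bar n(n))$. The splitting of $\Gamma_1$ is $\mu=\Phi(0)$. Its landing point is $m_0=\bar n(0)=O(\varepsilon)$. Let $P(u,s,n)=(0,0,n)$.

**Lemma 3.** *For $n\in\Pi$ near $O$,*

$$K\Phi(n)=h(\bar n)\,c(\bar n)^2-\varepsilon\mathcal M(n,\varepsilon),\tag{13}$$

*where $K>0$ and $\mathcal M$ are smooth. The value $\mathcal M(n,0)$ is the integral of $G$ along the orbit of $(\delta,0,n)$ from $\tau=-\infty$ to its arrival, plus the integral of $G-G\circ P$ along the forward orbit of $(0,\delta,\bar n)$.*

*Proof.* At $\varepsilon=0$, conservation of $E$, $z$ and $\operatorname{tr}Q^2$ keeps small orbits on $N$ small for all time. Thus $E=E\circ P$ on both $\{u=0\}$ and $\{s=0\}$.

On each of these manifolds we may write $E-E\circ P=\varepsilon\Delta$, with $\Delta$ smooth and zero on $N$. There $P$ commutes with the flow, so $\Delta'=G-G\circ P$. By continuity this also holds at $\varepsilon=0$, where it determines $\Delta$ by integration from infinity.

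Now integrate (5) between the two sections, and use $E=G=0$ on $\Pi$. The result is
$$E(\Phi,\delta,\bar n)-E(0,\delta,\bar n)=\varepsilon\mathcal M-E(\bar n).$$
By (6), the quadratic part of $E$ on the hyperbolic plane is $\theta'^2-\omega^2\theta^2$, a negative multiple of $us$. Hence the left side equals $-K\Phi$ with $K>0$. $\square$

At $\varepsilon=0$, the point of $\ell$ with coordinate $z$ emits the pulse with $R=1+3z/2$, which returns to that point. So $c(\bar n)=O(\varepsilon)$ on $\ell$, and

$$
\Phi|_\ell=:\mu+\mu_1z+\mu_2z^2+O(z^3)=-\varepsilon\big[K_1M(1+3z/2)+O(\varepsilon)\big],\tag{14}
$$

with $K_1>0$ smooth. This estimate may be differentiated in $z,\alpha,b,\sigma$.

### 3.3. Symbolic dynamics

An orbit near the pair of loops receives the symbol 1 for each pulse with $\beta>0$, and 0 for each pulse with $\beta<0$. A *horseshoe* means a compact invariant set, with bounded return times, whose return map is semiconjugate by this coding onto the full two-shift. It has positive topological entropy.

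Fix a small $\varepsilon$ and a parameter point $p_*$ at which $\gamma>0$, $\mu=0$ and $\partial_b\mu\ne0$. Let $\mathcal B\subset N$ be the union of a small closed ball about $m_0$ and its mirror image. Put $\kappa=\omega/2$.

**Lemma 4.** *There are constants $C,T_0$ with the following property for all $p$ near $p_*$. Let $T_0\le T_-<T_+\le2T_-$. Suppose that $\Phi(\varphi^{T_-}m)$ and $\Phi(\varphi^{T_+}m)$ have opposite signs, independent of $m\in\mathcal B$, and that both exceed $Ce^{-\kappa T_-/2}$ in modulus. Then there is a horseshoe at $p$.*

*If also $\mu(p)=0$, there is a segment through $p$, parallel to the $b$-axis and of length $O(e^{-\kappa T_-})$, on which $\Gamma_1$ realizes every binary sequence beginning with 1. Finite sequences are realized by homoclinic orbits.*

*Proof.* Shrink the coordinate box so that $\kappa\le\lambda_\pm\le4\kappa$. At $\varepsilon=0$ the matrix $Df(0)$ is skew-symmetric in a suitable inner product. We may therefore assume that $f$ has one-sided Lipschitz constant at most $\kappa/4$.

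Consider an orbit entering at $(u_0,\pm\delta,m)$ with $m\in\mathcal B$. If it stays in the box during $[0,\tau]$, then $|us|\le\delta^2e^{-\kappa\tau}$ throughout that interval. Gronwall's inequality gives $|n(\tau)-\varphi^\tau m|=O(\delta^2e^{-\kappa\tau/2})$.

By Lemma 2, the orbit tends to $O$ if $u_0=0$. Otherwise it leaves through $|u|=\delta$, after a continuously varying time $T$ with
$$\delta e^{-4\kappa T}\le|u_0|\le\delta e^{-\kappa T}.$$

Call such a passage *admissible* if $T\in[T_-,T_+]$. After an admissible passage and the next pulse, the orbit re-enters with $n\in\mathcal B$, provided $T_0$ is large. Up to the symmetry, its new $u$-coordinate is
$$\Phi(\varphi^Tm)+O(e^{-\kappa T_-/2}).$$
Since $T_+\le2T_-$, the same error absorbs a parameter change of size $O(u_*)$, where $u_*=\delta e^{-\kappa T_-}$.

Take a closed interval of orbits whose first $i$ passages are admissible and produce the same symbols. Suppose the last passage lasts $T_-$ at one endpoint and $T_+$ at the other. For large $C$, the next entry coordinate then covers $[-u_*,u_*]$, and any zero of it gives an orbit tending to $O$.

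For either sign, there is a subinterval on which this coordinate runs from $\pm u_*$ to $0$ without changing sign. Along it, the next passage time runs from at most $T_-$ to infinity. We can thus choose a closed subinterval with the same property for $i+1$ passages and with a prescribed next symbol. Nested intervals realize every infinite continuation.

For $\Gamma_1$, start with a $b$-interval on which $\mu$ covers $[-u_*,u_*]$. For the horseshoe, keep $p$ fixed and start with the initial points $(u,\delta,m_0)$, $|u|\le u_*$. The points whose forward passages are all admissible form a compact, forward invariant set that realizes all one-sided sequences. The intersection of its forward images is the required horseshoe. $\square$

We call a homoclinic parameter point *complete* if each of its neighborhoods contains a point with a horseshoe, and a segment through that point as in Lemma 4.

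## 4. Results

We first locate the primary surface. We then treat $b<1$ and $b>1$ separately, because the leading eigenvalues differ.

### 4.1. Global bifurcation structure

Put
$$\Sigma(\alpha,b)=\tfrac12\big[b+(1-b)S(\alpha)+2bU(\alpha)\big].$$
Let $\mathcal D$ be the set of $(\alpha,b)\in(0,1)\times(0,\infty)$ for which $\gamma>0$ at $\sigma=\Sigma$. If $b\le1$, then $\Sigma<1+b/2$, and hence $\gamma>1+b/2$. So $\mathcal D$ contains the whole strip $0<b\le1$.

**Theorem 1.** *On any closed rectangle in $\mathcal D$, for all sufficiently large $g$, system (1) has a symmetric pair of single-pulse homoclinic loops to $O$ on a surface*

$$H_0:\qquad\sigma=\Sigma\big(a\sqrt{2/g},\,b\big)+O(g^{-1/2}).$$

*The estimate holds in $C^2$ with respect to $(\alpha,b)$. The loops split with nonzero speed in $\sigma$ and in $b$. In a plane $\sigma=\mathrm{const}$, this part of $H_0$ is a graph*

$$b=b_\sigma(\alpha)+O(g^{-1/2}),\qquad b_\sigma=\frac{2\sigma-S}{1-S+2U}.$$

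*Proof.* By (8) and (14), $-\mu/\varepsilon=2K_1(\sigma-\Sigma)+O(\varepsilon)$. Lemma 1 gives $\partial_b\Sigma>1/6$. The implicit function theorem therefore solves $\mu=0$ for either $\sigma$ or $b$. When $\mu=0$, the separatrix lies on the stable fiber of $m_0$, and it tends to $O$ by Lemma 2. $\square$

As $\alpha\to1$, $\Sigma$ tends to $1+b/2$. This agrees with the limiting position of the double zero root of (2), the Bogdanov–Takens point from which $H_0$ starts in [2].

### 4.2. Case $b<1$: inclination flips

Define
$$A(\alpha,b)=(1-b)\alpha S'+2b(\alpha U'+2U),\qquad B(\alpha)=\frac{-\alpha S'}{2(\alpha U'+2U)-\alpha S'}.$$

**Theorem 2.** *The following hold on compact subsets of $0<\alpha<1$, $0<b<1$, for all sufficiently large $g$.*

1. *Both loops enter $O$ from the same side along the eigendirection of $-b$. They form a butterfly, and no orbit flip occurs.*
2. *The loops are orientable on compact sets where $A>0$, and twisted on compact sets where $A<0$.*
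3. *The set $A=0$ is the graph $b=B(\alpha)$ over $\{S'<0\}$. It contains an arch with both ends on $b=0$. Each compact arc of the graph lies within $O(g^{-1/2})$ of a curve of inclination flips on $H_0$.*
4. *For $\sigma$ in a nonempty open interval, the curve $H_0$ in the $(a,b)$-plane contains two inclination flips bounding a twisted segment.*

*Proof.* Here $\gamma>(1+b)/2>b$. For fixed $\varepsilon$, Lemma 2 and variation of constants give

$$
z(\varphi^\tau m)=Z(m)e^{-\varepsilon b\tau}+O(e^{-2\varepsilon\tau}),\qquad |q|+|c|=O(e^{-\varepsilon(1+b)\tau/2}),\tag{15}
$$

where $Z$ is continuous and invariant under the symmetry. Integrating (4) along the loop, with time measured from its arrival at $s=\delta$, gives
$$Z(m_0)=-\varepsilon(2\sigma-b)\int_{-\infty}^\infty e^{\varepsilon b\tau}x^2\,d\tau.$$
On $H_0$ we have $2\sigma-b=(1-b)S+2bU+O(\varepsilon)>0$. Thus $Z(m_0)<0$, which proves part 1.

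The set $\{s=0,\ n\in\ell\}$ is an extended unstable manifold: it is invariant and tangent to the unstable and leading stable directions. An inclination flip is its tangency with the stable manifold $\{u=0\}$ along the loop, that is, $\mu_1=0$. The loop is orientable when $\mu_1Z(m_0)>0$ and twisted when this product is negative. Differentiating (8) gives $M'(1)=A/2$. So, on $H_0$, $-\mu_1/\varepsilon$ is a positive multiple of $A$ up to $O(\varepsilon)$. This proves part 2.

By Lemma 1, $\alpha U'+2U>0$. Hence $A=0$ exactly when $S'<0$ and $b=B(\alpha)$. At such points $\partial_bA>0$, so the zero set continues to $\mu_1=0$. Lemma 1 also gives
$$S(0+)<S(1/6),\qquad S(1/6)>S(\sqrt{2/5}),\qquad S(\sqrt{2/5})<S(1-).$$
There is therefore a maximal interval $(\alpha_1,\alpha_2)$ on which $S'<0$, with $0<\alpha_1<\alpha_2<1$. The function $B$ vanishes at its ends. This proves part 3.

As $\alpha\downarrow\alpha_1$, analyticity gives $S(\alpha_1)-S(\alpha)=o(|S'(\alpha)|)$, whereas $B\asymp|S'|$. Consequently
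$$2\Sigma(\alpha,B(\alpha))=S+B(1-S+2U)>S(\alpha_1)$$
at some $\alpha_3\in(\alpha_1,\alpha_2)$. Choose any $\sigma$ with $S(\alpha_1)/2<\sigma<\Sigma(\alpha_3,B(\alpha_3))$.

Then $b_\sigma>0$ on $[\alpha_1,\alpha_2]$. The difference $b_\sigma-B$ is positive at both ends and negative at $\alpha_3$. Since $\max B<1$, some subarc of $b=b_\sigma$ lies in $0<b<1$ and has $A>0$ at its ends and $A<0$ at $\alpha_3$. These signs persist for large $g$, which proves part 4. $\square$

The saddle index at these flips is $\varepsilon b/\omega+O(\varepsilon^2)<1/2$. This is the range in which a generic flip creates horseshoes [8]. The next theorem verifies the nondegeneracy we need and determines which codes occur.

**Theorem 3.** *Apart from isolated exceptions, every point of the graph $b=B(\alpha)$ with $0<b<1/3$ has a neighborhood in which, for all sufficiently large $g$, every inclination flip on $H_0$ is complete.*

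Such points exist, because $B$ tends to zero at the ends of the arch.

*Proof.* Put $V(\zeta)=\zeta^2U(\zeta)$, so that $V'>0$. As a function of $\zeta=\alpha/\sqrt R$, expression (8) has derivative
$$-V'(\zeta)\big[(1-b)S'(\zeta)/V'(\zeta)+2b/\alpha^2\big].$$
Where $A=0$, the condition $M''(1)=0$ is therefore equivalent to $(S'/V')'(\alpha)=0$. The function $S'/V'$ is analytic and changes sign, so its critical points are isolated. Away from them, (14) gives $\mu_2\ne0$ at the flip.

Fix $\varepsilon$ and approach the flip within $H_0$, from the side on which $z_*=-\mu_1/\mu_2$ is negative. Write $z_T=Z(m)e^{-\varepsilon bT}$. Since $b<1/3$, we have $(1+b)/2>2b$, and (15) yields
$$\Phi(\varphi^Tm)=\mu_2z_T(z_T-z_*)+o(z_T^2)\qquad(T\to\infty),$$
uniformly for $m\in\mathcal B$ and nearby parameters.

Take $\mathcal B$ so small that $0.9<Z(m)/Z(m_0)<1.1$. Define $T_\pm$ by
$$Z(m_0)e^{-\varepsilon bT_-}=2z_*,\qquad Z(m_0)e^{-\varepsilon bT_+}=z_*/2.$$
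As $z_*\to0$, $T_-$ tends to infinity and $T_+-T_-$ stays bounded. The two values of $\Phi$ have opposite signs and size $\asymp e^{-2\varepsilon bT_-}$, which dominates $e^{-\kappa T_-/2}$. Lemma 4 applies. $\square$

### 4.3. Case $b>1$: the saddle-focus

**Theorem 4.** *For every $\sigma>1/2$ there is $\alpha_0>0$ with the following property. On any compact subinterval of $0<\alpha<\alpha_0$, for all sufficiently large $g$, the curve $H_0$ in this $\sigma$-plane consists of homoclinic pairs to a saddle-focus with saddle index less than $1/2$. Each of these points is complete, and the segments may be taken through the point itself.*

*Proof.* As $\alpha\to0$, we have $b_\sigma\to6\sigma-2>1$ and $\gamma-(1+b/2)\to0$. Thus for small $\alpha$ Theorem 1 applies, and $\lambda_c,\bar\lambda_c$ are the leading stable eigenvalues. The saddle index is $O(\varepsilon)$. By Lemma 2,
$$q(\varphi^\tau m)=(Y(m)+o(1))e^{\lambda_c\tau},$$
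where $Y$ is continuous and invariant under the symmetry. The coordinates $z$ and $c$ decay faster. Hence, for a complex constant $C_q$,

$$\Phi(\varphi^Tm)=\operatorname{Re}\big(C_qY(m)e^{\lambda_cT}\big)+o(|e^{\lambda_cT}|).$$

Suppose that $C_qY(m_0)\ne0$. Choose $\mathcal B$ small, and choose $T_-$ arbitrarily large with $C_qY(m_0)e^{\lambda_cT_-}>0$. Put $T_+=T_-+\pi/\operatorname{Im}\lambda_c$. Then Lemma 4 gives the theorem.

It remains to show that neither factor vanishes. We compute first variations along the pulse at $\varepsilon=0$, $b=b_\sigma(\alpha)$, and estimate them as $\alpha\to0$.

*Step 1: a moving frame.* Put $\rho^2=1-v_1^2$ and
$$\xi=\rho^{-1}e^{i\psi}\big(\rho^2,\ -v_1v_2+iv_3,\ -v_1v_3-iv_2\big),\qquad \psi'=\alpha v_3/\rho^2,\quad\psi(0)=0.$$
The vectors $v,\operatorname{Re}\xi,\operatorname{Im}\xi$ are orthonormal, so $\xi'-\Omega\xi$ is an imaginary multiple of $\xi$. Its first component vanishes, and hence $\xi'=\Omega\xi$. We shall use

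$$\xi_2\xi_3=\rho^{-2}e^{2i\psi}\big[(1+v_1^2)v_2v_3+iv_1(v_2^2-v_3^2)\big].\tag{16}$$

By Section 3.1, $\psi=\mp\alpha L+O(\alpha l_\theta)$ on the rising and falling halves, respectively.

For a variation $(\delta x,\delta Q)$, set $w=\xi^T\delta Q\,\xi$. The traceless part of $\delta Q$ on $v^\perp$ is $\frac12\operatorname{Re}(\bar w\xi\xi^T)$. It enters $c'$ only through $x'=-Q_{23}$, and $\partial\theta/\partial x=-v_3$ on the pulse. Solutions of the variational equation therefore satisfy

$$w'=0,\qquad\delta c'=-\tfrac\alpha2v_3\operatorname{Re}(\bar w\xi_2\xi_3).\tag{17}$$

*Step 2: the landing point.* Differentiate $\Gamma_1$ with respect to $\varepsilon$. This adds $-\mathcal L$ to $\delta Q'$, $-(I-vv^T)\mathcal Lv$ to $\delta v'$, and $-\sigma x$ to $\delta x'$. On the pulse,
$$(\mathcal Lv)_1=(1+b)v_1+(b-1)v_1^3,\qquad v^T\mathcal Lv=O(\sin^2\theta).$$
So (17) is replaced by

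$$
\begin{aligned}
w'&=-2b\xi_1^2-(b-1)\sum v_i^2\xi_i^2,\\
\delta c'&=-\tfrac\alpha2v_3\operatorname{Re}(\bar w\xi_2\xi_3)-(1+b)\alpha\theta+O(\alpha\sin\theta).
\end{aligned}\tag{18}
$$

The only nonzero entries of $\partial_\varepsilon O$ are $\delta Q_{12}=\delta Q_{21}=b/(2\alpha)$. Accordingly write $w=-i(b/\alpha)e^{2i\psi}+\tilde w$, with $\tilde w(-\infty)=0$. Since $v_1^2+v_2^2=|\xi_3|^2=\sin^2\theta$,
$$\tilde w'=-2b(1+v_3)e^{2i\psi}+O(\sin^2\theta).$$
By (9), $\tilde w(+\infty)=-8bL+O(1)$, which is nonzero for small $\alpha$.

This limit is a nonzero multiple of $\partial_\varepsilon q(m_0)$. For fixed small $\alpha$, it follows that $|q(m_0)|\asymp\varepsilon$.

On $N$ we have $q'=\lambda_cq+e(n)E$ with $e$ smooth. Along the orbit of $m_0$, Lemma 2 gives $e(n)=e(0)+O(\varepsilon)$, $E'=O(\varepsilon E)$ and $E=O(\varepsilon^2e^{-2\varepsilon(\gamma-C\varepsilon)\tau})$. Since $|\lambda_c|\to2\alpha$, one integration by parts gives
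$$Y(m_0)-q(m_0)=\int_0^\infty e^{-\lambda_c\tau}e(n)E\,d\tau=O(\varepsilon^2).$$
Thus $Y(m_0)\ne0$.

*Step 3: two jumps of $c$.* Let $c_\varepsilon=\partial_\varepsilon c(m_0)$, the limit of $\delta c$ in (18). Consider the integral $\int v_3\operatorname{Re}(\bar w\xi_2\xi_3)\,d\tau$. By (16) and (9), the first part of $w$ contributes
$$\int b\theta v_3(v_3^2-v_2^2)\rho^{-2}d\tau=2\pi bL+O(1).$$
The part $\tilde w$ is $O(l_\theta)$ on the rising half and $-8bL+O(l_\theta)$ on the falling half. Since $v_2v_3^2\,d\tau=\cos^2\theta\,d\theta$, it contributes $4\pi bL+O(1)$. The terms containing $\psi$ or $v_1$ add only $O(\alpha L^2)$. Therefore

$$c_\varepsilon=-(2+5b)\pi\alpha L+O(\alpha).\tag{19}$$

Next let $X_q$ be the variation obtained by moving $n$ in the $q$-plane, normalized by $w=i$. It has $\delta R=\delta z=0$ and $\delta c(-\infty)=0$. It is bounded, because (13) gives $\delta\Phi=0$ at $\varepsilon=0$.

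Write $c_q=\delta c(+\infty)$ for this variation. By (16) and (17),
$$c_q=-\frac\alpha2\int\big[2\psi v_2v_3^2+v_1v_3(v_2^2-v_3^2)\big]d\tau+O(\alpha^2).$$
Each term in the bracket integrates to $-\pi\alpha L+O(\alpha)$ on each half. Hence

$$c_q=2\pi\alpha^2L+O(\alpha^2).\tag{20}$$

*Step 4: the variation of $\int G$ with $c$.* Let $X_c$ be a solution of the variational equation with $w=\delta R=\delta z=0$ and $\delta c=1$. Put $\eta=\delta\theta$. Equation (6) gives $(\eta/\theta')'=-\alpha\theta/F$, so $\eta$ is bounded.

Suppose $f(\theta,c)$ is smooth, with $f(\theta,0)=O(\theta^2)$, $\partial_cf(0,0)=0$ and $f(\theta_m,0)=0$. Integration by parts on each half has no boundary terms and gives

$$\int\delta f\,d\tau=\int\big(\partial_cf+\alpha\theta f/F\big)\,d\tau.\tag{21}$$

Put $d=2\sigma+b-2$, $v_1=\alpha\theta+c$ and $F_c=\sin^2\theta-v_1^2$. On the integrable manifold with $R=r=1$,
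$$G=F_c\big[d-2(b-1)\sin^2\theta\big]+W(v_1),\qquad W(v_1)=(d-2b)v_1^2-2(b-1)v_1^4.$$
By (21) and (9), the first term contributes $-2\pi d\alpha L+O(\alpha)$ to $\int\delta G\,d\tau$.

From the second term subtract the total derivative
$$\nu(\theta^2\theta')'=\nu\big[2\theta F_c+\theta^2(\sin\theta\cos\theta-\alpha v_1)\big],$$
whose variation has zero integral. Choose $\nu$ so that the difference $f$ vanishes at $(\theta_m,0)$. Then $\nu=O(\alpha)$, because $|\theta''(0)|\asymp\alpha$.

At $c=0$ we have $f=O(\alpha\theta^2)$ and $\partial_\theta f=O(\alpha)$. Thus $f/F$ is $O(\alpha)$ for $\theta\le\pi/2$ and $O(\alpha/\chi)$ for $\theta\ge\pi/2$. On the latter range $\int d\tau/\chi=O(1/\alpha)$, so $\int\alpha\theta f/F\,d\tau=O(\alpha)$. Finally, $\int\partial_cf\,d\tau=4\pi(d-2b)\alpha L+O(\alpha)$. Altogether,

$$M_c:=\int\delta G(X_c)\,d\tau=2(2\sigma-2-3b)\pi\alpha L+O(\alpha).\tag{22}$$

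*Step 5: reversibility.* At $\varepsilon=0$, reversing time and conjugating $Q$ by $\operatorname{diag}(1,-1,1)$ maps solutions to solutions. This preserves the pulse, $G$ and $c$, and it replaces $w$ by $\bar w$.

The variation $X=X_q-\frac12c_qX_c$ has $w=i$ and $\delta c(\pm\infty)=\pm c_q/2$. The sum of $X$ and its reversal therefore has $w=\delta R=\delta z=\delta c=0$. By (6), this sum is a multiple of the tangent to the pulse, along which $\delta G$ has zero integral. The two summands give equal integrals, so $\int\delta G(X)\,d\tau=0$. Hence $\int\delta G(X_q)\,d\tau=\frac12c_qM_c$.

Now differentiate (13) in the direction of $X_q$ at a point of $H_0$. By (19) and (22),
$$
K\,\delta\Phi=\varepsilon c_q\Big(\frac{2c_\varepsilon}{1-\alpha^2}-\frac{M_c}2\Big)+O(\varepsilon^2)
=-\varepsilon c_q\big[(2\sigma+2+7b)\pi\alpha L+O(\alpha)\big]+O(\varepsilon^2).
$$
By (20), the coefficient of $\varepsilon$ is nonzero for all small $\alpha$. Thus $C_q\ne0$ once $\varepsilon$ is small. $\square$

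### 4.4. Summary: dependence on $\sigma$

**Corollary.** *For every $\sigma>1/3$ and all sufficiently large $g$, system (1) has a horseshoe for a nonempty open set of $(a,b)$.*

*Proof.* The horseshoe hypothesis in Lemma 4 is open in the parameters, so the proof of Theorem 4 covers $\sigma>1/2$.

Let $1/3<\sigma\le1/2$. By Lemma 1, there are arbitrarily small $\alpha$ with $S'(\alpha)>0$. For such $\alpha$ we have $0<b_\sigma<1$ and $A>0$, so $\mu_1\ne0$ on $H_0$. What follows is the classical homoclinic explosion [12].

Vary $b$ slightly so that $\mu=-\mu_1Z(m_0)e^{-\varepsilon bT}$ with $T$ large, and put $T_\pm=T\pm(\ln2)/(\varepsilon b)$. By (15), $\Phi(\varphi^{T_-}m)/\mu$ is close to $-1$ and $\Phi(\varphi^{T_+}m)/\mu$ is close to $1/2$ when $\mathcal B$ is small. Lemma 4 applies. $\square$

## 5. Conclusions

At high gain, two quadratures $S$ and $U$ determine the primary homoclinic surface of the OPL model and, for $b<1$, its orientation and inclination flips. The flips exist because $S$ is not monotone. Near the flips of Theorem 3, and near the saddle-focus loops present for every $\sigma>1/2$, no binary code is forbidden. An exact symbolic sweep of any length would therefore contain every possible word.

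The horseshoes found here are not claimed to be attractors. The method does not address the T-points and isolas computed in [2], and continuation of these results down to $g=50$ remains open.
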